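# A short proof of the Cautis–Licata theorem on categorical vertex operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cautis and Licata showed that certain complexes in an integrable Heisenberg 2-representation satisfy categorical versions of the relations of a quantum affine algebra. We give a short, self-contained proof of their theorem. A Weyl or Clifford algebra acts on the terms of any product of two of these complexes. This gives a closed formula for the differential of the product, from which the relations follow.

## 1. Introduction

**Previous results.** Frenkel–Kac [FK] and Segal [S] built the basic representation of an affine Lie algebra from a Heisenberg algebra, using vertex operators. Frenkel–Jing [FJ] treated the quantum case. Cautis and Licata lifted the vertex operators to complexes. Their main theorem [CL, Theorem 5.2] says that these complexes satisfy quantum affine relations up to homotopy. It is the input for their applications to Hilbert schemes and, through [C], to KLR algebras.

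The only proof I know is the original one [CL, §§6–10]. Its main steps decompose products of complexes into summands indexed by pairs of partitions and cancel these case by case. The surviving differentials are then identified by Young symmetrizer computations and uniqueness lemmas. González's proof [G] of the analogous Clifford relations, conjectured in [CS], also uses Young idempotents and Littlewood–Richardson decompositions.

**What is new.** The proof is new, and it gives the whole of [CL, Theorem 5.2]. It rests on a single formula (Proposition 3) for the differential of any product of two vertex operators. Each relation then has an elementary reason.

- $E_i$ commutes with $F_j$ because the two Fock modules of a Clifford algebra are isomorphic.
- The $E_iE_i$ relation is the symmetry of the weights of an $\mathfrak{sl}_2$-module.
- The two cones in the $E_iE_j$ relation are the same complex.
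- The commutator of $E_i$ and $F_i$ is Schanuel's argument, applied to two localization sequences of modules over the Weyl algebra.

No partitions other than rows and columns occur, and no differential has to be reconstructed after a cancellation. From [CL] we use only the definitions.

**Credit.** Normal ordering is the classical method for vertex operators. The direct sum decomposition underlying Lemma 2 is due to Khovanov [K] and Cautis–Licata [CL1]. We reprove it together with the Weyl algebra action, which is what controls the differentials. The adjunction count in §7 follows Cautis–Kamnitzer [CK] and [C]. Realizing a quantum integer as the difference of two infinite sums of shifts, as in §6, is familiar from Naisse–Vaz [NV].

## 2. The theorem

### 2.1 Heisenberg 2-representations

Let $\Bbbk$ be a field of characteristic zero. Let $I$ be the vertex set of a finite graph without loops or multiple edges, with Cartan matrix $(c_{ij})$. In [CL] the graph has type ADE.

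An *integrable 2-representation* is a graded, additive, idempotent complete $\Bbbk$-linear 2-category $\mathcal K$ with the following structure. Its objects are the integers, its spaces of 2-morphisms are finite dimensional, and
$$\mathbf 1_n=0\ \ (n\ll0),\qquad \operatorname{End}(\mathbf 1_n)=\Bbbk\,\mathrm{id},\qquad \operatorname{Hom}(\mathbf 1_n,\mathbf 1_n\langle d\rangle)=0\ \ (d<0).$$
It has 1-morphisms $P_i:n\to n+1$ and $Q_i:n\to n-1$, drawn as upward and downward strands. It has the following 2-morphisms, where a map $U\to U'\langle d\rangle$ is said to have degree $d$.

- **Crossings** are even, of degree $0$.
- **Cups and caps** are even. Those between $\mathbf 1$ and $Q_iP_i$ have degree $-1$, and those between $\mathbf 1$ and $P_iQ_i$ have degree $1$.
- **Dots** $P_i\to P_j$ form a space $A(P_i,P_j)$. For $i=j$ it has an even basis $1,\omega_i$, with $\deg\omega_i=2$. For $c_{ij}=-1$ it is spanned by an odd dot of degree $1$. Otherwise it is zero.

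Under composition the dots form the skew zigzag algebra. Its trace, given by $\operatorname{tr}\omega_i=1$ and $\operatorname{tr}1=0$, is nondegenerate and satisfies $\operatorname{tr}(fg)=(-1)^{|f||g|}\operatorname{tr}(gf)$. Here $|f|$ is the parity.

Let $\{b\}$ be a homogeneous basis of $A(P_i,P_j)$, with dual basis defined by $\operatorname{tr}(a^\vee b)=\delta_{ab}$. Let $\iota_b:\mathbf 1\to Q_iP_j$ be the cup with $b$ on its upward leg, and $\pi_b:Q_iP_j\to\mathbf 1$ the cap with $b^\vee$ on its upward leg. Let $\sigma:P_jQ_i\to Q_iP_j$ and $\sigma':Q_iP_j\to P_jQ_i$ be the sideways crossings. The defining relations ([CL1], [CL, §3.2]; compare [BSW]) are these.

**(H1)** Diagrams are isotopy invariant, except that exchanging the heights of two odd dots gives a sign. In particular, $P_i$ has right adjoint $Q_i\langle-1\rangle$ and left adjoint $Q_i\langle1\rangle$.

**(H2)** Upward crossings satisfy the symmetric group relations, and dots slide through crossings.

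**(H3)** One has
$$\sigma'\sigma=1,\qquad \pi_b\sigma=0,\qquad \sigma'\iota_b=0,\qquad \pi_a\iota_b=\delta_{ab},\qquad \sigma\sigma'+\sum_b\iota_b\pi_b=1.$$

The second and third equations say that counterclockwise curls vanish. Together the five equations give
$$Q_iP_j\cong P_jQ_i\oplus\bigoplus_b\mathbf 1\langle1-\deg b\rangle. \tag{2.1}$$

Let $\theta_j$ be the clockwise circle labelled $j$, which has degree $2$. For $\theta=\sum z_j\theta_j$ put $\langle\theta,\alpha_i\rangle=\sum z_jc_{ij}$.

### 2.2 Statement

Let $P_i^{(p)}$ and $P_i^{(1^p)}$ be the images of the symmetrizer and antisymmetrizer on $P_i^p$, and similarly for $Q_i$. The vertex operators, called $\mathsf C_i^-(k)$ and $\mathsf C_i^+(k)$ in [CL], are the complexes
$$E_i(k)=\bigoplus_{q-p=k}P_i^{(p)}Q_i^{(1^q)}\langle-p\rangle[p],\qquad F_i(k)=\bigoplus_{p-q=k}P_i^{(1^p)}Q_i^{(q)}\langle q\rangle[-q].$$
The differential is a single cap in the middle for $E_i$, and a single cup for $F_i$. For each source object $n$, which we usually omit, the sums are finite.

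We write $\simeq$ for homotopy equivalence, and take Hom between complexes in the homotopy category. Put $V_r=\Bbbk\langle r\rangle\oplus\Bbbk\langle r-2\rangle\oplus\dots\oplus\Bbbk\langle-r\rangle$ and $V_{-1}=0$.

**Theorem (Cautis–Licata).** *The following hold for all integers $k,l,\mu$.*

1. *The right and left adjoints of $E_i(k)$ are $F_i(k)\langle k\rangle$ and $F_i(k)\langle-k\rangle$.*

2. *Put $EF=E_i(\mu-1)F_i(\mu-1)$ and $FE=F_i(\mu+1)E_i(\mu+1)$. Then*
$$EF\simeq FE\oplus\mathbf 1\otimes V_{\mu-1}\quad(\mu\ge0),\qquad FE\simeq EF\oplus\mathbf 1\otimes V_{-\mu-1}\quad(\mu\le0).$$

3. *Place $\theta$ between the two factors of $EF$ (if $\mu\ge0$) or of $FE$ (if $\mu\le0$). Under any equivalence as in (2), consider the components of this map between summands $\mathbf 1\langle s\rangle$ of equal shift in its source and target. They are all invertible if $\langle\theta,\alpha_i\rangle\ne0$, and all zero otherwise.*

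4. *If $i\ne j$, then $E_i(k)F_j(l)\simeq F_j(l+c_{ij})E_i(k+c_{ij})$.*

5. *$E_i(k+2)E_i(k+1)\simeq E_i(k+3)E_i(k)\langle-2\rangle$.*

6. *If $c_{ij}=0$, then $E_i(k)E_j(l)\simeq E_j(l)E_i(k)$. If $c_{ij}=-1$, there are maps*
$$\begin{aligned}\alpha&:E_i(k-1)E_j(l+1)\to E_j(l)E_i(k)\langle1\rangle,\\ \beta&:E_j(l-1)E_i(k+1)\to E_i(k)E_j(l)\langle1\rangle\end{aligned}$$
*with $\operatorname{Cone}(\alpha)\cong\operatorname{Cone}(\beta)$. Each spans its Hom space, and is nonzero whenever its source and target are.*

To recover the notation of [CL], attach to the weight $\lambda=w\Lambda_0-n\delta$ the object $n$, and set
$$\mathsf E_{i,m}\mathbf 1_\lambda=E_i(\lambda_i+1+m)\mathbf 1_n,\qquad \mathbf 1_\lambda\mathsf F_{i,-m}=\mathbf 1_nF_i(\lambda_i+1+m).$$
Then (1)–(6) give the six assertions of [CL, Theorem 5.2], in order. In (2), $\mu=\lambda_i+m$. With $k=\lambda_i+1$ and $l=\lambda_j+1$, part (5) reads $\mathsf E_i\mathsf E_{i,1}\simeq\mathsf E_{i,1}\mathsf E_i\langle-2\rangle$, and $\alpha$ maps $\mathsf E_i\mathsf E_{j,1}$ to $\mathsf E_{j,1}\mathsf E_i\langle1\rangle$. The necessary proviso at the end of (6) is implicit in [CL].

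**Proof of (1).** The adjoint of a finite complex is computed term by term, and rotating a cap gives a cup. By (H1), the right and left adjoints of $P_i^{(p)}Q_i^{(1^q)}\langle-p\rangle[p]$ are $P_i^{(1^q)}Q_i^{(p)}\langle p\rangle[-p]$ shifted by $\langle q-p\rangle$ and $\langle p-q\rangle$. ∎

## 3. Normal words

A word in the $P$'s and $Q$'s is *normal* if every $P$ is to the left of every $Q$.

**Lemma 1.** *Let $U,U'$ be normal words with the same source and target.*

*(a) $\operatorname{Hom}(U,U'\langle d\rangle)=0$ if $d<0$. It also vanishes for $d=0$, unless $U'$ is a rearrangement of $U$.*

*(b) Suppose the object between the $P$'s and the $Q$'s of $U$ is nonzero. Then the diagrams $U\to U'$ that permute the $P$'s, permute the $Q$'s, and carry one basis dot on each strand are linearly independent.*

*Proof.* Use (2.1) to move $Q_i$ through the $P$'s of $U'$. This gives
$$Q_iU'\cong U''\oplus\bigoplus_{r,b}U'_r\langle1-\deg b\rangle.$$
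Here $U''$ is normal, $U'_r$ is $U'$ with its $r$-th letter $P_j$ deleted, and $b$ runs over a basis of $A(P_i,P_j)$. By adjunction,
$$\begin{aligned}
\operatorname{Hom}(P_iT,U'\langle d\rangle)&\cong\operatorname{Hom}(T,U''\langle d-1\rangle)\oplus\bigoplus_{r,b}\operatorname{Hom}(T,U'_r\langle d-\deg b\rangle),\\
\operatorname{Hom}(U',P_iT\langle d\rangle)&\cong\operatorname{Hom}(U'',T\langle d-1\rangle)\oplus\bigoplus_{r,b}\operatorname{Hom}(U'_r,T\langle d-\deg b^\vee\rangle).
\end{aligned}$$

(a) Induct on the sum of the source and target objects. If this sum is very negative, both words are zero. If both words are empty, the claim is an axiom. Otherwise we may assume that one word begins with a $P$, after rotating through $180^\circ$ if necessary. The formulas above then lower the target by one. They give the claim because dots have degree at least $0$, and at least $1$ between different labels.

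(b) Consider a diagram whose first strand ends in position $r$ and carries $b$. The first formula sends it, up to sign, to the same diagram with that strand erased, in the summand $(r,b)$. So we may erase the upward strands one by one, rotate, and erase the others. What remains is the identity of a nonzero object. ∎

Call a complex *linear* if its term in cohomological degree $h$ is a summand of a sum of normal words shifted by $\langle h\rangle$. The complexes $E_i(k)$ and $F_i(k)$ are linear. By (2.1), so is a product of two of them with different labels. For linear complexes, Lemma 1(a) gives
$$\operatorname{Hom}(G,G'\langle d\rangle[h])=0\qquad\text{if }d+h<0. \tag{3.1}$$

## 4. Wick's theorem

### 4.1 Symmetric algebras

We treat rows and columns together by assigning parities to strands. A *species* is $X=\ell\otimes P_i$, where $\ell$ is an even or odd line. Put $X^*=\ell^*\otimes Q_i$. Crossings, cups and caps of species are those of $\mathcal K$ tensored with those of super vector spaces. The dots are
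$$A(\ell\otimes P_i,\ell'\otimes P_j)=\operatorname{Hom}(\ell,\ell')\otimes A(P_i,P_j).$$
We use the Koszul sign rule for parity, as in [BE]. Super vector spaces form a rigid symmetric monoidal category, so (H1)–(H3) hold verbatim for species, with the trace tensored with the supertrace. The lines only introduce signs. Forgetting them returns 1- and 2-morphisms of $\mathcal K$.

For a direct sum $X$ of species, let $S^pX$ be the image of the symmetrizer, and let $SX$ be the formal sum $\bigoplus_pS^pX$. For a single species, $S^pX$ is $P_i^{(p)}$ if $X$ is even and $P_i^{(1^p)}$ if $X$ is odd.

By (H2), $SX$ obeys the usual rules for a symmetric superalgebra. Multiplication identifies $SX_1\,SX_2$ with $S(X_1\oplus X_2)$. On either side of $SX$ we can *insert* a strand by multiplication. We can also *extract* one, by $p$ times the inclusion of $S^pX$ into $X\,S^{p-1}X$ or $S^{p-1}X\,X$. Extraction obeys the Leibniz rule: on a product, it is the sum over all choices of a strand to pull out. The same holds for downward strands.

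Let $\cap_f:XY^*\to\mathbf 1$ and $\cup_f:\mathbf 1\to XY^*$ denote the cap and cup with a dot $f$ on the upward leg. We use four operators on $SX\,SY^*$.

- For $f:X\to Y$, $\operatorname{cap}(f)$ extracts the two middle strands and applies $\cap_f$.
- For $f:Y\to X$, $\operatorname{cup}(f)$ creates $\cup_f$ in the middle and inserts its legs.
- For $f:X\to X$, $L(f)$ is the derivation of $SX$ extending $f$.
- For $f:Y\to Y$, $R(f)$ is the derivation of $SY^*$ extending the rotated dot $f^*$.

Both $E_i=\bigoplus_kE_i(k)$ and $F_i=\bigoplus_kF_i(k)$ have the form $SX\,SY^*$, for species $X,Y$ labelled $i$.

- For $E_i$, $X$ is even and $Y$ is odd. Each strand $X$ carries the shift $\langle-1\rangle[1]$. The differential is $\operatorname{cap}(\phi)$, where $\phi:X\to Y$ is an odd isomorphism of degree $0$.
- For $F_i$, $X$ is odd and $Y$ is even. Each strand $Y^*$ carries the shift $\langle1\rangle[-1]$. The differential is $\operatorname{cup}(\psi)$, where $\psi:Y\to X$ is an odd isomorphism of degree $0$.

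In each degree these differentials differ from those of §2.2 by a nonzero scalar, so the complexes are isomorphic. Since the differentials are now odd, the sign rule supplies the usual signs in a product of complexes.

### 4.2 The Weyl algebra action

Let $X,Y$ be species and $\{b\}$ a homogeneous basis of $A(Y,X)$. Its elements all have the same parity. Let $\mathcal O$ be the free supercommutative algebra on variables $t_b$ of that parity. Let $\mathcal W$ be the Weyl or Clifford algebra generated by the $t_b$ and $\partial_b=\partial/\partial t_b$.

We let these symbols act on $SY^*\,SX$. The operator $t_b$ creates $\iota_b$ in the middle and inserts its legs. The operator $\partial_b$ extracts the two middle strands and applies $\pi_b$. Write $\sigma:SX\,SY^*\to SY^*\,SX$ for the crossing of all the strands, and $\sigma'$ for the opposite crossing.

**Lemma 2.** *These operators define an action of $\mathcal W$. The maps $f\circ\sigma$, for $f\in\mathcal O$, give a $\mathcal W$-linear isomorphism*
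$$\mathcal O\otimes SX\,SY^*\xrightarrow{\ \sim\ }SY^*\,SX.$$
*Under it, $\sigma'$ is evaluation at $t=0$.*

*Proof.* Two nested cups are exchanged by crossing both pairs of legs, and the symmetrizers absorb these crossings. So the $t_b$ supercommute, and likewise the $\partial_b$.

Expand $\partial_at_b$ by the Leibniz rule. If the cap meets both legs of the cup, we get $\pi_a\iota_b=\delta_{ab}$. If it meets exactly one leg, we get a counterclockwise curl, which is zero. If it meets neither, the cap and cup overlap in a bigon. This bigon is $\sigma'\sigma=1$ turned through a right angle, so we can pull them apart. Hence
$$\partial_at_b=\delta_{ab}+(-1)^{|a||b|}t_b\partial_a.$$

By (H3) we also have $\sigma'\sigma=1$, $\partial_b\sigma=0$ and $\sigma't_b=0$. So the map in the lemma is $\mathcal W$-linear and turns $\sigma'$ into evaluation at $0$. It is split injective, since $\sigma'\partial^{\mathbf r}t^{\mathbf s}\sigma=\pm\mathbf r!\,\delta_{\mathbf{rs}}$ for monomials $t^{\mathbf r},t^{\mathbf s}$ of $\mathcal O$.

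For surjectivity, write $\sigma=\sigma_1\cdots\sigma_m$ as a product of single crossings. Then
$$1-\sigma\sigma'=\sum_r\sigma_1\cdots\sigma_{r-1}(1-\sigma_r\sigma'_r)\sigma'_{r-1}\cdots\sigma'_1,\qquad 1-\sigma_r\sigma'_r=\sum_b\iota_b\pi_b.$$
In $\sigma_1\cdots\sigma_{r-1}\iota_b$ all strands run from left to right. So the braid relation, turned through a right angle, lets us pull the cup above the crossings of the other strands. It becomes a cup in the middle followed by permutations, which the symmetrizers absorb.

Thus $1=\sigma\sigma'+\sum_bt_bg_b$ on $S^qY^*S^pX$, for some maps $g_b$ to $S^{q-1}Y^*S^{p-1}X$. By induction on $p$, the map is split surjective. ∎

### 4.3 The product of two vertex operators

Let $C_1=SX_1\,SY_1^*$ and $C_2=SX_2\,SY_2^*$ each be some $E_i$ or $F_i$. Their *normally ordered product* is
$$N=S(X_1\oplus X_2)\,S(Y_1^*\oplus Y_2^*).$$
The formulas $\operatorname{cap}(\phi_s)$ or $\operatorname{cup}(\psi_s)$ for the two differentials also define operators on $N$. Let $d_N$ be their sum; its square need not vanish. The pair $(N,d_N)$ does not depend on the order of $C_1$ and $C_2$.

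Applying Lemma 2 to $SY_1^*\,SX_2$ identifies $C_1C_2$ with $\mathcal O\otimes N$. Here $b$ runs over a basis of $A(Y_1,X_2)$.

**Proposition 3.** *The differential of $C_1C_2=\mathcal O\otimes N$ is $D=d_N+D_1+D_2$, where*
$$D_1=\begin{cases}\sum_b(-1)^{|b|}L(b\phi_1)\,\partial_b&\text{if }C_1=E_i,\\ \sum_b(-1)^{|b|}L(\psi_1b^\vee)\,t_b&\text{if }C_1=F_i,\end{cases}\qquad
D_2=\begin{cases}\sum_bR(\phi_2b)\,\partial_b&\text{if }C_2=E_j,\\ \sum_bR(b^\vee\psi_2)\,t_b&\text{if }C_2=F_j.\end{cases}$$

In each summand the two factors have opposite parity, so they commute.

*Proof.* Straightening a zigzag gives four identities:
$$\begin{aligned}
(\cap_{\phi_1}\otimes1)(1\otimes\iota_b)&=(-1)^{|b|}b\phi_1,&\qquad(1\otimes\cap_{\phi_2})(\iota_b\otimes1)&=(\phi_2b)^*,\\
(1\otimes\pi_b)(\cup_{\psi_1}\otimes1)&=(-1)^{|b|}\psi_1b^\vee,&\qquad(\pi_b\otimes1)(1\otimes\cup_{\psi_2})&=(b^\vee\psi_2)^*.
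\end{aligned}$$
The signs in the left column occur because the two dots exchange heights.

Suppose $C_1=E_i$, and compose its differential with $t_{b_1}\cdots t_{b_r}\sigma$. By the Leibniz rule, the cap joins a strand of $SX_1$ to a strand $Y_1^*$ of one of two kinds.

- *The strand comes from $N$.* By symmetry, take it to be the leftmost one. Sliding the cap down by an isotopy gives
$$(-1)^{|b_1|+\dots+|b_r|}\,t_{b_1}\cdots t_{b_r}\sigma\operatorname{cap}(\phi_1).$$
- *The strand is the left leg of a cup.* Since the $t$'s supercommute, it suffices to treat the outermost cup, labelled $b_r$. By the first identity, we get a strand that leaves $SX_1$, crosses the strands $Y_1^*$ of $N$, and joins $SX_2$. The result is
$$(-1)^{|b_1|+\dots+|b_{r-1}|}\,t_{b_1}\cdots t_{b_{r-1}}\sigma\cdot(-1)^{|b_r|}L(b_r\phi_1).$$

In both cases the leading sign comes from lowering the odd dot $\phi_1$ past the other cups. The sum of these terms is the action of $\operatorname{cap}(\phi_1)+D_1$ on $t_{b_1}\cdots t_{b_r}\otimes N$. The case $C_2=E_j$ is the mirror image and uses the second identity.

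For a factor $F$, compose the differential instead with the maps $\sigma'\partial_{b_r}\cdots\partial_{b_1}$. By Lemma 2 these are the Taylor coefficients, so they determine any map into $\mathcal O\otimes N$. The computation is then the same one upside down, using the last two identities. ∎

We record the gradings. The *charge* of a term of $C_s$ is the number of strands $Y_s^*$ minus the number of strands $X_s$. Thus $E_i(k)$ has charge $k$ and $F_i(k)$ has charge $-k$. Let $N(k,l)$ be the part of $N$ in which the two charges are $k$ and $l$. We use primes for the variables of the opposite product $C_2C_1=\mathcal O'\otimes N$, and subscripts for polynomial degree. The parts in which $C_1$ has charge $k$ and $C_2$ has charge $l$ are
$$\bigoplus_r\mathcal O_r\otimes N(k-r,l+r)\subset C_1C_2,\qquad \bigoplus_r\mathcal O'_r\otimes N(k+r,l-r)\subset C_2C_1. \tag{4.1}$$

The variable $t_b$ carries the shift $\langle1-\deg b\rangle$ together with the shifts of its two legs. For equal labels we use a basis $b_0,\ b_1=\omega_ib_0$, where $b_0$ is an isomorphism of degree $0$. This gives the following table, in which $c_{ij}=-1$.

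| Product | Variables | Parity | Shifts |
|---|---|---|---|
| $E_iE_i$ | $t_0,\ t_1$ | odd | $[1],\ \langle-2\rangle[1]$ |
| $E_iE_j$ | $t$ | even | $\langle-1\rangle[1]$ |
| $E_iF_i$ or $F_iE_i$ | $t_0,\ t_1$ | even | $\langle1\rangle,\ \langle-1\rangle$ |
| $E_iF_j$ or $F_jE_i$ | $t$ | odd | none |

Exchanging an $E$ with an $F$ is a Fourier transform.

**Corollary 4.** *Let $C_1=E_i$ and $C_2=F_j$. Put $x_b=(-1)^{|b|}L(b\phi)$ and $y_b=R(b^\vee\psi)$. For $C_2C_1$, use the basis $b'=\phi^{-1}b^\vee\psi$ of $A(Y_2,X_1)$. Then the differentials of $C_1C_2$ and $C_2C_1$ are*
$$D=d_N+\sum_b\big(x_b\partial_b+y_bt_b\big),\qquad D'=d_N+\sum_b\big(-(-1)^{|b|}x_bt'_b+y_b\partial'_b\big).$$

*Proof.* Since $\psi$ is odd, supersymmetry of the trace gives $(b')^\vee=-(-1)^{|b|}\psi^{-1}b\phi$. Substitute this into Proposition 3. ∎

## 5. Parts (4) and (5), and the cones

If $c_{ij}=0$ there are no variables, and the products in both orders equal $(N,d_N)$. This proves (4) and (6) in that case.

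**Proof of (4) for $c_{ij}=-1$.** There is one odd variable. In Corollary 4, the operators $x,y$ are even, and
$$D=d_N+x\partial+yt,\qquad D'=d_N+xt'+y\partial'.$$
Define an odd isomorphism $J:\mathcal O\to\mathcal O'$ by $1\mapsto t'$ and $t\mapsto-1$. Then $J\partial=-t'J$ and $Jt=-\partial'J$, so $JD=-D'J$. By (4.1), $J$ maps
$$E_i(k)F_j(l)=N(k,-l)\oplus tN(k-1,1-l)$$
onto
$$t'N(k,-l)\oplus N(k-1,1-l)=F_j(l-1)E_i(k-1).$$
Changing the sign of $J$ in odd cohomological degrees gives an isomorphism of complexes. ∎

**Proof of (5).** For $E_iE_i$, Proposition 3 gives $D=d_N+e\,\partial_0+e'\partial_1$. Here $e$ is the even derivation induced by isomorphisms $X_1\to X_2$ and $Y_2^*\to Y_1^*$. Since $D^2=0$, the pair $(N,d_N)$ is a complex and $e$ is a chain map.

Let $N_h=N(k',l')$, where $k'+l'=2k+3$ and $k'-l'=h$. Let $f$ be the derivation induced by the inverse isomorphisms. Then $[e,f]$ acts on $N_h$ by $h$, so $e$ and $f$ generate an action of $\mathfrak{sl}_2$. For every 1-morphism $U$, the space $\operatorname{Hom}(U,\bigoplus_hN_h)$, taken termwise, is a finite-dimensional $\mathfrak{sl}_2$-module. By Yoneda's lemma, in
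$$N_{-3}\xrightarrow{e}N_{-1}\xrightarrow{e}N_1\xrightarrow{e}N_3$$
the middle map and the total composite are therefore isomorphisms of complexes. So the first map is split injective, the last is split surjective, and the cokernel $H$ of the first is isomorphic to the kernel of the last.

By (4.1), the terms of $E_i(k')E_i(l')$ not involving $t_1$ form the subcomplex $\operatorname{Cone}(e:N_{h-2}\to N_h)$. The quotient is $\operatorname{Cone}(e:N_{h-4}\to N_{h-2})\langle-2\rangle[1]$. For $h=1$ the subcomplex is contractible, and for $h=3$ the quotient is contractible. Hence
$$E_i(k+2)E_i(k+1)\simeq H\langle-2\rangle[1],\qquad E_i(k+3)E_i(k)\simeq H[1].\qquad∎$$

**The cones in (6).** Let $C_1=E_i$ and $C_2=E_j$, with $c_{ij}=-1$. Proposition 3 gives $D=d_N+u\partial$ and $D'=d_N+v\partial'$, where
$$u=L(b\phi_1)+R(\phi_2b). \tag{5.1}$$
Now write $N_r=N(k+r,l-r)$. In the bases $t^r/r!$ and $t'^r/r!$, formula (4.1) becomes
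$$E_i(k)E_j(l)=\big[\cdots\xrightarrow{u}N_{-1}\xrightarrow{u}N_0\big],\qquad E_j(l)E_i(k)=\big[N_0\xleftarrow{v}N_1\xleftarrow{v}\cdots\big].$$
Here each $N_r$ has internal differential $d_N$ and is shifted by $\langle-|r|\rangle[|r|]$. Glue the two complexes along their common subcomplex $N_0$:
$$G=\big[\cdots\xrightarrow{u}N_{-2}\xrightarrow{u}N_{-1}\xrightarrow{u}N_0\xleftarrow{v}N_1\xleftarrow{v}N_2\xleftarrow{v}\cdots\big].$$
By (4.1) again, the quotient of $G$ by $E_j(l)E_i(k)$ is $E_i(k-1)E_j(l+1)\langle-1\rangle[1]$. So $G\langle1\rangle$ is the cone of a chain map $\alpha$ as in (6), whose only component is $\pm u:N_{-1}\to N_0$. Symmetrically, $G\langle1\rangle$ is the cone of a chain map $\beta$ as in (6). Thus $\operatorname{Cone}(\alpha)\cong\operatorname{Cone}(\beta)$. The last sentence of (6) is proved in §7.

## 6. The commutator and the map $\theta$

Take $C_1=E_i$ and $C_2=F_i$, and fix a source object with $\mathbf 1_n\ne0$. Then $\mathcal W$ is the Weyl algebra in two variables, and
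$$D=d_N+x_0\partial_0+x_1\partial_1+y_0t_0+y_1t_1.$$
We have $D^2=0$ on $\mathcal O\otimes N$, and $\mathcal W$ acts faithfully on $\mathcal O$. Hence $D^2=0$ already in $\mathcal W\otimes\operatorname{End}(N)$. We may therefore replace $\mathcal O$ by any $\mathcal W$-module.

In this section put $N_r=N(\mu-1-r,\ r+1-\mu)$. Each summand of $N_r$ has equally many upward and downward strands; call this number $\nu$. By integrability, $\bigoplus_rN_r$ has finitely many summands. Its part with $\nu=0$ is a single copy of $\mathbf 1$, lying in $N_{\mu-1}$.

### Proof of (2)

**Step 1: two exact sequences.** Grade $\mathcal W$ by $\deg t_0=(1,0)$ and $\deg t_1=(0,1)$. For a graded $\mathcal W$-module $M$, define a complex
$$T(M)=\bigoplus_{r_0,r_1}M_{r_0,r_1}\otimes N_{r_0+r_1}\langle r_0-r_1\rangle$$
with differential $D$.

The Weyl algebra in one variable has the modules $M^+=\Bbbk[t]$ and $M^-=\Bbbk[\partial]$. On $M^-$, the element $t$ acts by $-d/d\partial$, and we give $\partial^r$ degree $-1-r$. Localization gives exact sequences of graded modules
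$$0\to M^+\to\Bbbk[t^{\pm1}]\to M^-\to0,\qquad 0\to M^-\to\Bbbk[\partial^{\pm1}]\to M^+\to0.$$
By (4.1) and Corollary 4, with $t'_b=-\partial_b$, we have
$$EF=T(M^+\otimes M^+),\qquad FE=T(M^-\otimes M^-).$$
Put
$$G_1=T(M^+\otimes\Bbbk[t_1^{\pm1}]),\qquad G_2=T(\Bbbk[\partial_0^{\pm1}]\otimes M^-),\qquad Z=T(M^+\otimes M^-).$$
We obtain two termwise split exact sequences with the same quotient:
$$0\to EF\to G_1\to Z\to0,\qquad 0\to FE\to G_2\to Z\to0. \tag{6.1}$$

The complexes $G_1,G_2,Z$ are infinite formal sums, which we now truncate. Each of their summands is a summand of a normal word with some total shift $\langle s\rangle$. Only finitely many have $s$ below a given bound, because $r_0+r_1$ is bounded and either $r_0\ge0$ or $r_1<0$. The part
$$\bar D=x_0\partial_0+y_1t_1$$
of $D$ preserves $s$. The other terms are diagrams of positive degree, so they raise $s$.

Fix a large $s_0$, and replace $G_1,G_2,Z$ by their quotients by the subcomplexes $s>s_0$. For large $s_0$ this does not affect $EF$ or $FE$. The sequences (6.1) remain termwise split exact, and they now consist of finite complexes.

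**Step 2: the middle terms.** The operators $x_0$ and $y_1$ are the odd derivations induced by isomorphisms $X_1\to X_2$ and $Y_1^*\to Y_2^*$. Let $\bar x$ and $\bar y$ be the derivations induced by the inverses. Euler's formula gives
$$x_0\bar x+\bar xx_0=\nu=y_1\bar y+\bar yy_1.$$
Also $\bar x$ anticommutes with $y_1$, and $\bar y$ with $x_0$. Set $\eta=\bar y\,t_1^{-1}$ on $G_1$ and $\eta=\bar x\,\partial_0^{-1}$ on $G_2$. In both cases $\eta$ preserves $s$ and $\nu$, and
$$\bar D\eta+\eta\bar D=\nu.$$

So each graded piece of the finite filtration by $s$ is homotopy equivalent to its part with $\nu=0$. That part is either zero or a copy of $\mathbf 1\langle s\rangle$ in cohomological degree $0$. Extensions between such complexes split, since $\operatorname{Hom}(\mathbf 1\langle s\rangle,\mathbf 1\langle s'\rangle[1])=0$. Listing the values $s=r_0-r_1$ with $r_0+r_1=\mu-1$ gives
$$G_1\simeq\mathbf 1\langle1-\mu\rangle\oplus\mathbf 1\langle3-\mu\rangle\oplus\cdots,\qquad G_2\simeq\mathbf 1\langle1+\mu\rangle\oplus\mathbf 1\langle3+\mu\rangle\oplus\cdots. \tag{6.2}$$
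Both sums stop at the same shift.

**Step 3: Schanuel's argument.** The fibre product $G_1\times_ZG_2$ is a termwise split extension of $G_2$ by $EF$. It is also one of $G_1$ by $FE$. By (1) and (3.1),
$$\begin{aligned}
\operatorname{Hom}(\mathbf 1\langle s\rangle,EF[1])&\cong\operatorname{Hom}\big(F_i(\mu-1),F_i(\mu-1)\langle\mu-1-s\rangle[1]\big)=0&&(s>\mu),\\
\operatorname{Hom}(\mathbf 1\langle s\rangle,FE[1])&\cong\operatorname{Hom}\big(E_i(\mu+1),E_i(\mu+1)\langle-\mu-1-s\rangle[1]\big)=0&&(s>-\mu).
\end{aligned}$$
By (6.2), both extensions therefore split, and
$$EF\oplus G_2\simeq FE\oplus G_1.$$
An object with endomorphism ring $\Bbbk$ can be cancelled from a direct sum (Krull–Schmidt). Cancelling the summands common to $G_1$ and $G_2$ proves (2), for both signs of $\mu$. ∎

### Proof of (3)

Take the identity $1=\sigma\sigma'+\sum_b\iota_b\pi_b$ on $Q_jP_i$, and close up the strand $Q_j$ on the left. The left side becomes $\theta_j\otimes1_{P_i}$. By (H2), $\sigma\sigma'$ becomes $1_{P_i}\otimes\theta_j$. The term $\iota_b\pi_b$ straightens to $bb^\vee$, which equals $(-1)^{|b|}\omega_i$ by supersymmetry of the trace. Since $\sum_b(-1)^{|b|}=c_{ij}$, we get
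$$\theta\otimes1_{P_i}=1_{P_i}\otimes\theta+\langle\theta,\alpha_i\rangle\,\omega_i. \tag{6.3}$$

For a 1-morphism $U:n\to n$, let $\operatorname{mult}_s(U)$ be $\operatorname{Hom}(\mathbf 1\langle s\rangle,U)$ modulo the maps with no left inverse. The additive functor $\operatorname{mult}=\bigoplus_s\operatorname{mult}_s$ records the summands $\mathbf 1\langle s\rangle$, and the components of maps between summands of equal shift. By Lemma 1(a), it kills every shift of a nonempty normal word. Applying it termwise to complexes gives
$$\operatorname{mult}(EF)=\mathcal O_{\mu-1},\qquad \operatorname{mult}(FE)=\mathcal O'_{-\mu-1}.$$

Suppose $\mu\ge0$. Then $\operatorname{mult}(FE)=0$, so the components in (3) are those of $\operatorname{mult}(\theta)$ on $\mathcal O_{\mu-1}$. The summand $\mathcal O_{\mu-1}\otimes\mathbf 1$ is included by nested dotted cups, and $\theta$ sits in their centre.

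Slide $\theta$ out through the upward legs, using (6.3). Each leg contributes $\langle\theta,\alpha_i\rangle\omega_i$, and $\omega_i$ turns $b_0$ into $b_1$ and kills $b_1$. The remaining term has $\theta$ outside the cups, and $\operatorname{mult}$ kills it because $\theta$ has positive degree. Hence
$$\operatorname{mult}(\theta)=\langle\theta,\alpha_i\rangle\,t_1\partial_0.$$
The operator $t_1\partial_0$ sends $t_0^pt_1^q$ to $p\,t_0^{p-1}t_1^{q+1}$. These maps, for $p\ge1$, are exactly the components between summands of equal shift. This proves (3) for $\mu\ge0$. For $\mu\le0$, apply the same argument to $FE$. ∎

## 7. The maps $\alpha$ and $\beta$ span their Hom spaces

Let $c_{ij}=-1$. By symmetry it suffices to treat $\alpha$.

**The Hom space has dimension at most one.** Let $G$ be $\mathbf 1$ or some $F_j(l)$. Then $G$ and its products with any $F_i(k)$ are linear. Using (1), then (2), then (1) again, we get
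$$\begin{aligned}
\operatorname{End}(E_i(k)G)&\cong\operatorname{Hom}\big(F_i(k-2)G,\,F_i(k-2)G\langle2k-2\rangle\big)\oplus\bigoplus_{r=0}^{-k}\operatorname{Hom}(G,G\langle-2r\rangle)&&(k\le0),\\
\operatorname{End}(GE_i(k))&\cong\operatorname{Hom}\big(GF_i(k+2),\,GF_i(k+2)\langle-2k-2\rangle\big)\oplus\bigoplus_{r=0}^{k}\operatorname{Hom}(G,G\langle-2r\rangle)&&(k\ge0).
\end{aligned}$$
By (3.1), each right side reduces to $\operatorname{End}(G)$.

Taking $G=\mathbf 1$ shows that every $E_i(k)$ has at most a one-dimensional space of endomorphisms. By adjunction the same holds for every $F_j(l)$. Next, by (4),
$$E_i(k)F_j(l+1)\cong F_j(l)E_i(k-1).$$
Either $k\le0$ or $k-1\ge0$, so one of the two formulas applies and gives $\dim\operatorname{End}(E_i(k)F_j(l+1))\le1$. Finally, by (1) and (4),
$$\begin{aligned}\operatorname{Hom}\big(E_i(k-1)E_j(l+1),\,E_j(l)E_i(k)\langle1\rangle\big)&\cong\operatorname{Hom}\big(F_j(l)E_i(k-1),\,E_i(k)F_j(l+1)\big)\\&\cong\operatorname{End}\big(E_i(k)F_j(l+1)\big).\end{aligned}$$

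**The map $\alpha$ is nonzero.** Return to the notation $N_r=N(k+r,l-r)$ used to construct $\alpha$. Both products are linear. So a null-homotopy of $\alpha$ would consist of degree zero maps from normal words in $N_r$ with $r<0$ to normal words in $N_{r'}$ with $r'\ge0$. These words have different charges, so Lemma 1(a) shows that all such maps vanish. It therefore suffices to show that $u:N_{-1}\to N_0$ is nonzero.

Suppose that the source and target of $\alpha$ are nonzero, and let $n$ be their source object. Then the objects
$$n,\qquad n-k,\qquad n-l-1,\qquad n-k-l$$
are all nonzero. Choose the summand of $N_{-1}=N(k-1,l+1)$ with $q_1$ strands $Y_1^*$ and $q_2$ strands $Y_2^*$, where
$$(q_1,q_2)=\begin{cases}(k-1,\ l+1)&\text{if }k>0\text{ and }l\ge0,\\ (\max(k,0),\ \max(l+1,0))&\text{otherwise.}\end{cases}$$
Its middle object $n-q_1-q_2$ is one of the four above. It contains a strand $Y_2^*$ in the first case and a strand $X_1$ in the second.

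The two terms of (5.1) map this summand to different summands of $N_0$. Consider the term $R$ in the first case and the term $L$ in the second. It is a nonzero multiple of a single dot placed between products of symmetrizers and antisymmetrizers. Expand it into dotted permutation diagrams. The sign of each term depends only on its permutation, so nothing cancels. By Lemma 1(b), $u\ne0$.

This completes the proof of (6), and of the theorem. ∎
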